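# Scoring rules and estimands under an unknown censoring distribution: two characterization theorems

Claude

*Autonomous unpublished manuscript*

## Abstract

Brier scores, win ratios and many other summaries of right-censored event histories are adjusted using an estimate of the censoring distribution. We determine when a better choice of loss or estimating function can make this step unnecessary. First, a locally bounded scoring rule for survival or competing risks data is proper throughout an arbitrarily small neighbourhood of one censoring distribution if and only if it is an integrated Bregman score of the cause-specific hazards. It follows that there is no censoring-free analogue of the Brier score, and that no nonconstant continuous finite-dimensional summary is elicitable. Second, for multistate processes we consider finite systems of estimating equations based on U-statistics of any order. If a coordinate of the limiting solution is free of the censoring distribution, then it depends only on the histories of survivors, and to first order only at finitely many landmark times. Every such first-order form is attainable. In a two-arm competing risks trial with common censoring, the treatment effects that qualify are functions of the survival ratio.

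## 1 Introduction

Individuals in clinical studies are often lost to follow-up before their outcomes are known. Even when this happens independently of the disease process, it can change what an analysis estimates. The limits of misspecified Cox and parametric estimators depend on the censoring distribution (Struthers and Kalbfleisch, 1986; Hjort, 1992). So do those of Gehan's statistic (Efron, 1967), the concordance index (Uno et al., 2011) and the win ratio (Pocock et al., 2012; Oakes, 2016; Mao, 2024). The usual remedy is to estimate the censoring distribution and reweight (Dong et al., 2020; Fang and Li, 2026).

The same issue arises in evaluating predictions. The censored Brier score of Graf et al. (1999) uses censoring weights. Rindt et al. (2022) and Zobolas et al. (2022) showed that several scores in common use are improper, including an unweighted version of the continuous ranked probability score (CRPS). The proper scores of Yanagisawa (2023) have weights involving the true event time distribution. Jonkers et al. (2026) give censored Brier, CRPS and quantile scores that are proper when the censoring distribution is correctly specified. Taggart et al. (2026) show that quantiles remain elicitable under censoring at a fixed known time. For unspecified censoring, the known proper scores are the censored log-likelihood and the hazard-based family of Dawid and Musio (2014, Section 3.5), which contains it.

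This literature examines one proposal at a time and leaves two general questions open. Which scoring rules are proper without knowledge of the censoring distribution? Which estimands can be obtained from finitely many estimating equations without that knowledge? For uncensored data the first question is answered by the representation of Savage (1971); see also Gneiting and Raftery (2007). We know of no counterpart for censored data, and no previous classification for the second question.

We answer both, even when the censoring distribution is known up to an arbitrarily small error. Theorem 1 is a converse to the construction of Dawid and Musio. Theorem 2 classifies censoring-free limits of estimating equations, and allows nuisance parameters whose own limits depend on censoring. Both proofs split the observed-data distribution into contributions from successive time intervals, each multiplied by a probability of being at risk.

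Section 2 sets out the notation. Sections 3 and 4 treat scoring rules and estimating equations, and Section 5 applies the results to two-arm trials. Section 6 discusses their scope. The proofs are in Appendices A and B.

## 2 Multistate processes under unknown censoring

### 2.1 Notation and observed data

Let $[0,\tau]$ be the period of follow-up. The complete data $X$ consist of baseline covariates $W$ and a process $\{Z(t),0\le t\le\tau\}$ with finitely many states, right-continuous paths and finitely many transitions. Some states are absorbing and represent death. We write $T$ for the time of death, with $T=\infty$ if the individual is alive at $\tau$. The history $\mathcal F_t=\sigma\{W,Z(s),s\le t\}$ is right-continuous because paths are piecewise constant (Brémaud, 1981, Appendix A2).

The censoring time $C\in[0,\tau]$ is independent of $X$ and has distribution $G$, with $\bar G(t)=\Pr(C\ge t)$. The observation $O=o(X,C)$ records $W$, the time $Y=\min(T,C)$ and the path on $[0,Y]$. Thus
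$$
o(X,c)\ \text{is }\mathcal F_c\text{-measurable},\qquad o(X,c)=o(X,\tau)\ \text{ if } T\le c. \tag{2.1}
$$
We write $Q_{P,G}$ for the distribution of $O$ when $X\sim P$.

A special case is a competing risks process with $K\ge1$ causes and no covariates. Here $O=(Y,J)$, where $J$ is the cause of death, or $0$ if the individual is censored. The process is specified by its cause-specific hazards $\lambda=(\lambda_1,\dots,\lambda_K)$. With $|x|=\sum_k|x_k|$, its survivor function is $S_\lambda(t)=\exp\{-\int_0^t|\lambda|\}$ and its cumulative incidence functions are $F_k^\lambda(t)=\int_0^tS_\lambda\lambda_k$.

### 2.2 Neighbourhoods of a censoring distribution

Fix a distribution $G_0$ with $G_0(\{\tau\})>0$ and a number $\varepsilon\in(0,1)$, which may be arbitrarily small. Define
$$
\mathcal G=\{(1-\eta)G_0+\eta G:\ 0\le\eta\le\varepsilon,\ G\text{ any distribution on }[0,\tau]\}.
$$
Let $\mathcal G_s\subset\mathcal G$ consist of the distributions of $\min(C_0,C_1)$, where $C_0\sim G_0$ and $C_1$ are independent. The variable $C_1$ equals $\tau$ with probability at least $1-\varepsilon$, and otherwise has a smooth density on $(0,\tau)$. If $G_0$ is the point mass $\delta_\tau$, both classes describe studies with at most a fraction $\varepsilon$ lost to follow-up.

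## 3 Scoring rules under unknown censoring

### 3.1 Formulation and characterization

This section concerns competing risks. Let $\mathcal B$ be the set of measurable hazards $\lambda:[0,\tau]\to(0,\infty)^K$ that are bounded away from $0$ and $\infty$. Forecasts and true hazards range over a convex set $\mathcal L\subset\mathcal B$ containing all infinitely differentiable members of $\mathcal B$.

A scoring rule assigns a real loss $L(\lambda;y,j)$, measurable in $y$, to the forecast $\lambda$. It is *proper under $G$* if
$$
\mathbb E_{\nu,G}L(\nu;O)\le \mathbb E_{\nu,G}L(\lambda;O)\qquad\text{for all }\nu,\lambda\in\mathcal L .
$$
It is *locally bounded* if it is bounded, uniformly in $(y,j)$, on the convex hull of any finite set of forecasts. We assume no continuity in $\lambda$. The loss may depend on the whole forecast, including any derivatives it has, and on $G_0$.

**Theorem 1.** *For a locally bounded scoring rule $L$ the following are equivalent.*

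*(a) $L$ is proper under every $G\in\mathcal G$.*

*(b) $L$ is proper under every censoring distribution.*

*(c) There are a bounded function $L_0$ and convex functions $\psi_t$ on $(0,\infty)^K$, measurable in $t$ and bounded on compact sets uniformly in $t$, such that*
$$
L(\lambda;y,j)=L_0(y,j)+\int_0^y\{\xi^\lambda(t)\cdot\lambda(t)-\psi_t(\lambda(t))\}\,dt-\xi_j^\lambda(y)\,\mathbb 1(j>0). \tag{3.1}
$$
*Here $\xi^\lambda$ is bounded and measurable, and $\xi^\lambda(t)$ is a subgradient of $\psi_t$ at $\lambda(t)$ for almost every $t$.*

*When these conditions hold,*
$$
\mathbb E_{\nu,G}\{L(\lambda;O)-L(\nu;O)\}=\int_0^\tau\bar G(t)S_\nu(t)B_t(\nu,\lambda)\,dt, \tag{3.2}
$$
*where $B_t(\nu,\lambda)=\psi_t(\nu(t))-\psi_t(\lambda(t))-\xi^\lambda(t)\cdot\{\nu(t)-\lambda(t)\}\ge0$.*

The choice $\psi_t(x)=\sum_k(x_k\log x_k-x_k)$ gives the negative log-likelihood. For $K=1$ and a differentiable $\psi$ not depending on $t$, (3.1) is the score of Dawid and Musio (2014), who noted its propriety. The new assertion is that (a) implies (c). Apart from time dependence and the choice of subgradients, their construction yields every example.

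### 3.2 Consequences for Brier-type scores and point forecasts

Expected Brier and CRPS scores are continuous under uniform convergence of predicted probabilities. Theorem 1 rules this property out. Call $L$ *trivial* if (3.2) is identically zero.

**Corollary 1.** *Let $L$ be nontrivial and satisfy the conditions of Theorem 1. There are a constant hazard $\nu$ and smooth forecasts $\lambda_n$ with $\sup_{k,t}|F_k^{\lambda_n}(t)-F_k^\nu(t)|\to0$ and*
$$
\liminf_n\ \mathbb E_{\nu,G}\{L(\lambda_n;O)-L(\nu;O)\}>0\qquad\text{for every }G\in\mathcal G .
$$

A summary is *elicitable* if it uniquely minimizes an expected loss (Lambert et al., 2008). A summary that is not elicitable alone is often elicitable jointly with finitely many others (Frongillo and Kash, 2021). Neither is possible here.

**Corollary 2.** *Let $\Gamma:\mathcal B\to\mathbb R^d$ be continuous in the $L^1$ distance between hazards. Let $\ell(\theta;y,j)$, $\theta\in\Gamma(\mathcal B)$, be measurable in $y$ and bounded when $\theta$ ranges over a compact set. Suppose that $\Gamma(\nu)$ minimizes $\mathbb E_{\nu,G}\ell(\theta;O)$ for all $\nu\in\mathcal B$ and $G\in\mathcal G$, uniquely when $G=G_0$. Then $\Gamma$ is constant.*

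This covers survival probabilities, cumulative incidences, restricted means and quantiles truncated at $\tau$, as well as any finite continuous vector containing them. In particular, the elicitability of quantiles under fixed censoring is lost under any amount of unspecified loss to follow-up.

## 4 Limiting values of estimating equations under unknown censoring

### 4.1 Formulation of the estimation framework

We return to general multistate processes with covariates. Fix a distribution $P^\circ$ of $X$ satisfying two conditions.

- **A1.** $T$ has no atoms in $[0,\tau]$, and $P^\circ(T>\tau)>0$.
- **A2.** For each $0\le u<v\le\tau$, the probability $P^\circ(u<T\le v\mid\mathcal F_u)$ is bounded away from zero on $\{T>u\}$.

Both hold if all individuals start alive and the intensity of death is bounded away from $0$ and $\infty$. The model is
$$
\mathcal P=\{P\ll P^\circ:\ \|dP/dP^\circ-1\|_\infty<\varepsilon'\},
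$$
where $\varepsilon'\in(0,1)$ may be arbitrarily small. Every $P\in\mathcal P$ satisfies A1 and A2.

Let $U(\vartheta;o_1,\dots,o_m)\in\mathbb R^d$ be symmetric in the observations, with $\vartheta$ in an open subset of $\mathbb R^d$. An estimator solving $\sum_{i_1<\dots<i_m}U(\vartheta;O_{i_1},\dots,O_{i_m})=0$ targets a root of
$$
\Psi(\vartheta;Q)=\int U(\vartheta;\cdot)\,dQ^{\otimes m}.
$$
This includes parametric likelihood ($m=1$), pairwise comparisons ($m=2$) and minibatch criteria of fixed batch size. It also includes any of these stacked with the equations of a parametric censoring model. We call the system *regular* if the following hold.

- **R1.** If $Q_1,\dots,Q_m$ have the form $Q_{P,G}$ with $(P,G)\in\mathcal P\times\mathcal G_s$, then $\int U(\vartheta;\cdot)\,d(Q_1\otimes\dots\otimes Q_m)$ exists and is continuously differentiable in $\vartheta$.
- **R2.** There is a root $\vartheta(P,G)$ of $\Psi(\cdot\,;Q_{P,G})$ at which $\partial\Psi/\partial\vartheta$ is nonsingular. It is continuous in total variation on $\mathcal P\times\mathcal G_s$.

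The *estimand* $\theta$ is the first coordinate of $\vartheta(P,G)$. Any smooth function of $\vartheta$ can be put in this position by appending one equation. We say that $\theta$ is *censoring-free* if it does not depend on $G\in\mathcal G_s$, and we then write $\theta(P)$. The other coordinates may depend on $G$.

Let $a^\top$ be the first row of $(\partial\Psi/\partial\vartheta)^{-1}$ at $(P,G_0)$. The *gradient* of $\theta$ at $P$ is
$$
f_P(X)=-m\,a^\top\,\mathbb E_{P,G_0}\{U(\vartheta(P,G_0);o(X,C),O_2,\dots,O_m)\mid X\}.
$$
It has mean zero. By the implicit function theorem, for every bounded $\varphi(X)$ with mean zero,
$$
\frac{d}{dx}\,\theta\{(1+x\varphi)P\}\Big|_{x=0}=\mathbb E_P(f_P\varphi). \tag{4.1}
$$

### 4.2 The landmark property

The *survivor distribution at $t$* is the restriction of $P(\cdot\mid T>t)$ to $\mathcal F_t$. It can be estimated without weights from those alive and under observation at $t$. The next theorem shows that nothing else can be.

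**Theorem 2.** *Let $\theta$ be a censoring-free estimand of a regular system of $d$ equations of order $m$.*

*(i) For each $P\in\mathcal P$ there are times $0=t_0<t_1<\dots<t_{r+1}=\tau$, with $r\le 2d(m^{2d}+1)$, and integrable $\mathcal F_{t_i}$-measurable variables $f_i$ such that, almost surely,*
$$
f_P=\sum_{i=0}^{r+1}f_i\,\mathbb 1(T>t_i),\qquad \mathbb E_P(f_i\mid T>t_i)=0 . \tag{4.2}
$$

*(ii) If $P,P'\in\mathcal P$ have the same survivor distribution at every $t\in[0,\tau]$, then $\theta(P)=\theta(P')$.*

*Conversely, every function of the form (4.2) is the gradient at $P$ of a censoring-free estimand of a regular system of order one.*

Part (i) gives a simple check. For an individual who dies between consecutive landmarks, the gradient may depend only on the history at the earlier landmark. It cannot depend on when or why the death occurs within that interval.

## 5 Treatment effects in a two-arm trial

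Let $W$ include a treatment indicator $A$, with $\pi=\Pr(A=1)\in(0,1)$, and suppose that the arms have a common censoring distribution.

Consider first the difference in restricted mean survival, or the win ratio over $[0,\tau]$ with death as the first priority. For a treated individual who dies, the gradient of either estimand is a strictly increasing function of $T$. For the win ratio this is because the individual wins exactly against the controls who die earlier. By A2, such a function cannot equal an $\mathcal F_{t_i}$-measurable variable on $\{A=1,\ t_i<T\le t_{i+1}\}$. Hence no regular system has either estimand as its limit throughout $\mathcal P\times\mathcal G_s$. Changing the pairwise rule, comparing larger groups or adding a parametric censoring model cannot remove the dependence on censoring while retaining the estimand.

Now take a competing risks process with $W=A$ and with hazards under $P^\circ$ in $\mathcal B$. Let $S_0,S_1$ be the survivor functions in the two arms, and let $R=S_1/S_0$. The survivor distribution at $t$ is determined by
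$$
\operatorname{logit}\Pr(A=1\mid T>t)=\operatorname{logit}\pi+\log R(t).
$$
Theorem 2 then takes the following form.

**Corollary 3.** *In this setting a censoring-free estimand depends on $P$ only through $\pi$ and the survival ratio $R$. At each $P$ its gradient is that of a linear combination of $\operatorname{logit}\pi$ and finitely many values $\log R(t_i)$.*

The ratio $R(t)$ itself is obtained from the proportions at risk in the two arms. The difference $S_1(t)-S_0(t)=S_0(t)\{R(t)-1\}$ is excluded, because it changes when the same hazard is added to both arms. Differences and ratios of cumulative incidences are excluded when $K\ge2$, because reallocating deaths among causes leaves $R$ unchanged.

If censoring may vary separately in the two arms, even the survival ratio is lost. To see this, fix $\pi$ and the event and censoring distributions in one arm. In $U$, replace each argument independently by a draw from that arm, with probability equal to its allocation fraction, and average. The result is a regular system for the other arm alone. The survivor distributions of a single arm without covariates are trivial, so by Theorem 2(ii) the estimand does not depend on that arm's hazards. The same argument applies with the arms exchanged.

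## 6 Discussion

Avoiding an estimate of the censoring distribution has a definite price. Predictions must be judged through their hazards, and estimands must be features of survivors at landmark times. These restrictions arise already under completely independent censoring. They therefore also bind any method intended for a larger class of censoring mechanisms.

Several familiar methods lie outside the theorems, and they show why the assumptions are needed. Kaplan–Meier weights involve an infinite-dimensional nuisance parameter; Theorem 2 shows that no finite-dimensional one can take their place. In discrete time the hazards form a finite vector, so A1 cannot simply be dropped. Under exact proportional hazards a pairwise equation identifies the hazard ratio, but that model contains no neighbourhood $\mathcal P$.

Corollary 1 concerns scores of a single observation, and losses of several observations can be more powerful (Casalaina-Martin et al., 2017). Let $M_1,M_2$ be the martingale residual processes of two individuals under the forecast $\lambda$. As with the kernel statistics of Fernández et al. (2020), the loss $\int_0^\tau M_1\cdot M_2\,dt$ has expectation $\int_0^\tau\|\int_0^t\bar GS_\nu(\nu-\lambda)\|_2^2\,dt$. It is thus strictly proper and continuous in the predicted probabilities. Theorem 2 shows that this freedom does not extend to finite-dimensional estimands.

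The landmarks in Theorem 2 may depend on $P$, and we do not claim that the bound on their number is sharp. We also do not quantify the smallest censoring bias attainable for given $d$ and $m$.

## Appendix A Proofs for Section 3

### A.1 Proof of Theorem 1

For bounded measurable functions $a$ and $b=(b_1,\dots,b_K)$,
$$
\mathbb E_{\nu,G}\Big\{\int_0^Ya(t)\,dt+b_J(Y)\mathbb 1(J>0)\Big\}=\int_0^\tau\bar GS_\nu\,(a+\nu\cdot b)\,dt. \tag{A.1}
$$
Hence (c) implies (3.2) and (b). Clearly (b) implies (a).

Assume (a). By subtracting $L(\lambda^*;\cdot)$ for a fixed constant hazard $\lambda^*$, we may suppose that $L(\lambda^*;\cdot)=0$. Write $\langle Q,w\rangle=\int w\,dQ$, and let $\|\cdot\|$ be the total variation norm. Let $Q_{\lambda,c}$ be the distribution of $O$ when $C=c$.

For $I=(u,v]$, let $D_I(\lambda)$ be the conditional distribution of $O$ given $T>u$ when $C=v$, minus the point mass at $(u,0)$. Then
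$$
Q_{\lambda,v}-Q_{\lambda,u}=S_\lambda(u)D_I(\lambda),\qquad \|D_I(\nu)-D_I(\lambda)\|\le2\int_I|\nu-\lambda|. \tag{A.2}
$$
The inequality holds because the two processes can be coupled to disagree on $I$ with probability at most $\int_I|\nu-\lambda|$. Put $h_I(\lambda)=\langle D_I(\lambda),L(\lambda;\cdot)\rangle$.

**Step 1: a Lipschitz bound.** We show that if $|L|\le M$ on the segment from $\lambda$ to $\nu$, then
$$
|h_I(\nu)-h_I(\lambda)|\le2M\int_I|\nu-\lambda|. \tag{A.3}
$$
The argument is a discrete version of the envelope theorem (Milgrom and Segal, 2002). For $0\le i\le n$ let $\lambda_i=\lambda+(i/n)(\nu-\lambda)$ and $L_i=L(\lambda_i;\cdot)$. Define $\beta_i(G)=\langle Q_{\lambda_i,G},L_{i+1}-L_i\rangle$, which is linear in $G$.

Take $G\in\mathcal G$ and write $Q_i=Q_{\lambda_i,G}$. Propriety at $\lambda_i$ and at $\lambda_{i+1}$ gives
$$
0\le\beta_i(G)\le\langle Q_{i+1}-Q_i,\ L_i-L_{i+1}\rangle .
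$$
Summation by parts bounds $\sum_{i<n}\beta_i(G)$ by
$$
\langle Q_1-Q_0,L_0\rangle-\langle Q_n-Q_{n-1},L_n\rangle+\sum_{i=1}^{n-1}\langle Q_{i+1}-2Q_i+Q_{i-1},L_i\rangle .
$$
The likelihood has two bounded derivatives along the segment. First differences of the $Q_i$ therefore have norm $O(n^{-1})$, and second differences have norm $O(n^{-2})$. Thus $\sum_i|\beta_i(G)|=O(n^{-1})$.

Each $\delta_c$ is a linear combination of $G_0$ and $(1-\varepsilon)G_0+\varepsilon\delta_c$, so
$$
\sum_i|\beta_i(\delta_c)|=O(n^{-1})\qquad\text{for every }c\in[0,\tau]. \tag{A.4}
$$
By (A.2) and telescoping,
$$
h_I(\nu)-h_I(\lambda)=\sum_i\langle D_I(\lambda_{i+1})-D_I(\lambda_i),L_{i+1}\rangle+\sum_i\frac{\beta_i(\delta_v)-\beta_i(\delta_u)}{S_{\lambda_i}(u)} .
$$
The first sum is at most $2M\int_I|\nu-\lambda|$ in absolute value, and the second tends to zero. This proves (A.3). Taking $c=0$ and $\nu=\lambda^*$ in (A.4) also gives $L(\lambda;0,0)=0$.

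**Step 2: an integral form.** Let
$$
H_\lambda(c)=\langle Q_{\lambda,c},L(\lambda;\cdot)\rangle=\int_0^cS_\lambda(t)\sum_k\lambda_k(t)L(\lambda;t,k)\,dt+S_\lambda(c)L(\lambda;c,0).
$$
We have $H_\lambda(v)-H_\lambda(u)=S_\lambda(u)h_I(\lambda)$ and $h_I(\lambda^*)=0$. By (A.3), $H_\lambda$ is Lipschitz, and hence so is $c\mapsto L(\lambda;c,0)$. Write
$$
L(\lambda;y,0)=\int_0^ya^\lambda,\qquad b_k^\lambda(y)=L(\lambda;y,k)-L(\lambda;y,0),\qquad e^\lambda=a^\lambda+\lambda\cdot b^\lambda .
$$
These functions are bounded. By (A.1), $h_I(\lambda)=\int_I\{S_\lambda(t)/S_\lambda(u)\}e^\lambda(t)\,dt$. Lebesgue differentiation in (A.3) gives
$$
|e^\nu(t)-e^\lambda(t)|\le2M|\nu(t)-\lambda(t)|\qquad\text{for almost every }t. \tag{A.5}
$$

**Step 3: dependence on the current hazard only.** For rational $x\in(0,\infty)^K$, regarded as a constant hazard, put $\psi_t(x)=-e^x(t)$. A compact cube is the convex hull of its vertices, so one constant $M$ serves for all $x$ in the cube. By (A.5), for almost every $t$ the function $\psi_t$ extends to $(0,\infty)^K$. The extension is Lipschitz and bounded on each cube, uniformly in $t$. Set $\psi_t=0$ for the remaining $t$.

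Given $\lambda\in\mathcal L$, choose a cube containing its range in its interior. The score is bounded on the convex hull of $\lambda$ and that cube. Apply (A.5) to $\lambda$ and each rational $x$ in the cube, and let $x\to\lambda(t)$. This yields
$$
e^\lambda(t)=-\psi_t(\lambda(t))\qquad\text{for almost every }t. \tag{A.6}
$$

**Step 4: convexity.** Propriety under $G_0$, together with (A.1) and (A.6), gives
$$
\int_0^\tau\bar G_0S_\nu\{a^\lambda+\nu\cdot b^\lambda+\psi_t(\nu(t))\}\,dt\ge0
$$
for all smooth $\nu\in\mathcal B$. By mollification and dominated convergence, the inequality extends to all $\nu\in\mathcal B$.

Take $\nu$ equal to a rational constant $x$ on a measurable set, and equal to $\lambda$ elsewhere. The integrand vanishes off that set, and $\bar G_0S_\nu>0$. Since the set is arbitrary, for almost every $t$,
$$
\psi_t(x)\ge-a^\lambda(t)-x\cdot b^\lambda(t)
$$
for all rational $x$, and hence for all $x$. Equality holds at $x=\lambda(t)$ by (A.6).

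Taking $\lambda$ constant shows that the continuous function $\psi_t$ has a supporting affine function at every rational point. It is therefore convex for almost every $t$, and we set it to zero on the exceptional null set. For general $\lambda$, the vector $\xi^\lambda=-b^\lambda$ is a subgradient at $\lambda(t)$, and $a^\lambda=\xi^\lambda\cdot\lambda-\psi_t(\lambda)$ almost everywhere. This is (3.1). ∎

### A.2 Proofs of Corollaries 1 and 2

Let $\Delta_t(x,x')=\psi_t(x)+\psi_t(x')-2\psi_t\{(x+x')/2\}\ge0$, and put $\mu=(\nu+\lambda)/2$. The subgradient inequality at $\lambda(t)$ and the definition of $B_t$ give, almost everywhere,
$$
B_t(\nu,\lambda)\ge\Delta_t(\nu(t),\lambda(t))=B_t(\nu,\mu)+B_t(\lambda,\mu). \tag{A.7}
$$

*Corollary 1.* Since $L$ is nontrivial, $\psi_t$ fails to be affine for $t$ in a set of positive measure. There are therefore rational $z,w$, with $z\pm w\in(0,\infty)^K$, such that $\Delta_t(z,z+w)>0$ on a set of positive measure.

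Let $\chi$ be smooth with period one and mean zero, with $|\chi|\le1$ and $\chi=1$ on $[0,1/4]$. Take $\nu=z$ and $\lambda_n(t)=z+w\chi(nt)$. The cumulative hazards converge uniformly, and hence so do the cumulative incidence functions. By (3.2) and (A.7), the lower limit of the excess expected loss is at least
$$
\tfrac14\int_0^\tau\bar GS_\nu\,\Delta_t(z,z+w)\,dt>0. \qquad ∎
$$

*Corollary 2.* The score $L(\lambda;\cdot)=\ell(\Gamma(\lambda);\cdot)$ is locally bounded on $\mathcal B$ and satisfies (a). By uniqueness of the minimizer, $\Gamma(\nu)=\Gamma(\lambda)$ if and only if $B_t(\nu,\lambda)=0$ almost everywhere. Using both relations in (A.7), we obtain
$$
\Gamma(\nu)=\Gamma(\lambda)\iff\Delta_t(\nu(t),\lambda(t))=0\ \text{ almost everywhere}. \tag{A.8}
$$

Suppose that $\Gamma(\nu)\ne\Gamma(\lambda)$. Split the set where $\Delta_t(\nu(t),\lambda(t))>0$ into $d+1$ pieces of positive measure. For $s\in[0,1]^{d+1}$, let $\lambda_s$ equal $\nu$ on the initial fraction $s_i$, by measure, of the $i$th piece, and equal $\lambda$ elsewhere. The map $s\mapsto\Gamma(\lambda_s)$ is continuous, and it is injective by (A.8). By invariance of domain there is no continuous injection from $[0,1]^{d+1}$ into $\mathbb R^d$, a contradiction. ∎

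## Appendix B Proof of Theorem 2

### B.1 An algebraic lemma

We use two properties of the degree of an irreducible complex affine variety $\mathcal V$ (Heintz, 1983). If a hypersurface of degree at most $m$ does not contain $\mathcal V$, each component of their intersection has dimension $\dim\mathcal V-1$ and degree at most $m\deg\mathcal V$. The closure of a linear image of $\mathcal V$ has degree at most $\deg\mathcal V$.

**Lemma 1.** *Let $p_1,\dots,p_N$ be polynomials on $\mathbb C^N$ of degree at most $m-1$, and let $\gamma_1,\dots,\gamma_N$ be nonzero. If the set $\{z:z_jp_j(z)=\gamma_j\text{ for all }j\}$ has an irreducible component of codimension $k$, then $N\le k(m^k+1)$.*

*Proof.* Let $\mathcal V$ be the component. An irreducible variety strictly containing $\mathcal V$ fails at least one of the equations. Starting from $\mathbb C^N$, we can therefore intersect with such an equation and keep a component containing $\mathcal V$. After $k$ steps we reach $\mathcal V$, so $\deg\mathcal V\le m^k$.

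Put $n=N-k$, and relabel so that $z_1,\dots,z_n$ are algebraically independent on $\mathcal V$. For each $i>n$, the projection of $\mathcal V$ to $(z_1,\dots,z_n,z_i)$ is dense in a hypersurface of degree at most $m^k$, whose equation involves $z_i$. Let $q_i(z_1,\dots,z_n)$ be its leading coefficient in $z_i$. Then $q=\prod_{i>n}q_i$ is nonzero and has degree at most $km^k$.

Suppose that $z_j$ does not divide $q$ for some $j\le n$. Choose $\zeta\in\mathbb C^n$ with $\zeta_j=0$ and $q(\zeta)\ne0$. The projection of $\mathcal V$ to $\mathbb C^n$ contains a nonempty Zariski open set, so there are points of $\mathcal V$ whose first $n$ coordinates converge to $\zeta$. Their other coordinates are bounded, being roots of polynomials with bounded coefficients and with leading coefficients bounded away from zero. A subsequence thus converges to a point of $\mathcal V$ with $z_j=0$. This contradicts $\gamma_j\neq0$.

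Hence $z_1\cdots z_n$ divides $q$, and $N-k\le km^k$. ∎

### B.2 A bound on the number of active intervals

Fix $P\in\mathcal P$ and write $f=f_P$. Expectations are under $P$. For $0<u<v<\tau$, let $\Phi(u,v)$ be the set of bounded $\mathcal F_v$-measurable variables $\varphi$ that vanish on $\{T\le u\}$, are constant on $\{T>v\}$, and satisfy $\mathbb E(\varphi\mid\mathcal F_u)=0$. Call $(u,v)$ *active* if $\mathbb E(f\varphi)\ne0$ for some $\varphi\in\Phi(u,v)$.

**Lemma 2.** *If $(u_j,v_j)$, $j=1,\dots,N$, are active and $0<u_1<v_1<\dots<u_N<v_N<\tau$, then $N\le2d(m^{2d}+1)$.*

*Proof.* Choose $\varphi_j\in\Phi(u_j,v_j)$ with $\gamma_j=\mathbb E(f\varphi_j)\ne0$, and let $\kappa_j$ be its value on $\{T>v_j\}$. Put $v_0=0$ and $u_{N+1}=\tau$. For small $x\in\mathbb R^N$, define $P_x\in\mathcal P$ by
$$
dP_x/dP=\prod_{j=1}^N(1+x_j\varphi_j).
$$
For $c\in[v_j,u_{j+1}]$, the conditional expectation of this density given $\mathcal F_c$ is $\prod_{i\le j}(1+x_i\varphi_i)$.

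*Decomposition of the observed-data distribution.* For $0\le j<N$ let $H_j$ have a smooth density supported in $(v_j,u_{j+1})$, and let $H_N=\delta_\tau$. Let $Q_x^j$ be the distribution of $o(X,\min(C_0,C_1))$ when $X\sim P_x$, $C_0\sim G_0$ and $C_1\sim H_j$. The distribution $D_0=Q_x^0$ does not depend on $x$.

For $j\ge1$ take independent $C'\sim H_j$ and $C''\sim H_{j-1}$. For a bounded function $w$, put
$$
\Xi_j=w\{o(X,\min(C_0,C'))\}-w\{o(X,\min(C_0,C''))\}.
$$
Given the censoring variables, (2.1) shows that $\Xi_j$ is $\mathcal F_{C'}$-measurable and vanishes on $\{T\le v_{j-1}\}$. On $\{T>v_{j-1}\}$ we have $\varphi_i=\kappa_i$ for all $i<j$. Therefore
$$
Q_x^j-Q_x^{j-1}=\prod_{i<j}(1+x_i\kappa_i)\,(D_j+x_jD_j'),
$$
where the signed measures $D_j$ and $D_j'$ are defined by $\int w\,dD_j=\mathbb E\,\Xi_j$ and $\int w\,dD_j'=\mathbb E(\varphi_j\Xi_j)$.

Now let $C_1$ follow a mixture of $H_0,\dots,H_N$, and let $g_j$ be the total weight of $H_j,\dots,H_N$. The resulting censoring distribution is in $\mathcal G_s$ whenever $g$ lies in the open set
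$$
\mathcal U=\{1>g_1>\dots>g_N>1-\varepsilon\}.
$$
The distribution of $O$ is then
$$
Q(x,z)=D_0+\sum_{j=1}^Nz_j(D_j+x_jD_j'),\qquad z_j=g_j\prod_{i<j}(1+x_i\kappa_i). \tag{B.1}
$$
We may use $(x,z)$ in place of $(x,g)$ as coordinates near $\{0\}\times\mathcal U$.

The functions $1,z_j,x_jz_j$ are linearly independent on any open set. Thus $D_0,D_j,D_j'$ are finite linear combinations of distributions covered by R1. It follows that $\Psi(\vartheta;Q(x,z))$ is a polynomial in $(x,z)$ whose coefficients are continuously differentiable in $\vartheta$. By R2 and the implicit function theorem, the root $\vartheta(x,z)$ is continuously differentiable.

*The resulting polynomial equations.* The first coordinate of $\vartheta(x,z)$ is $\theta(P_x)$, which does not depend on $z$. By (4.1), its derivative in $x_j$ at $x=0$ is $\gamma_j$. Differentiating $\Psi=0$ in $x_j$ with $z$ fixed gives
$$
\gamma_j=z_j\,p_j(b(z);z),\qquad z\in\mathcal U,\quad j=1,\dots,N. \tag{B.2}
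$$
Here $b(z)=(a(z),\vartheta(0,z))\in\mathbb R^{2d}$, where $a(z)^\top$ is the first row of the inverse Jacobian, and
$$
p_j((a,\vartheta);z)=-m\,a^\top\!\int U(\vartheta;\cdot)\,d\{D_j'\otimes Q(0,z)^{\otimes(m-1)}\}.
$$
The map $b$ is continuous. For fixed $(a,\vartheta)$, each $p_j$ is a polynomial in $z$ of degree at most $m-1$.

We may suppose that $N>2d$. A continuous map from a closed $N$-cube into $\mathbb R^{2d}$ has a fibre of covering dimension at least $N-2d$ (Hurewicz and Wallman, 1941, Theorem VI 7). Apply this to $b$ on a cube in $\mathcal U$, and let $b^*$ be its value on such a fibre. By (B.2), the fibre lies in the complex variety
$$
\{z:\ z_jp_j(b^*;z)=\gamma_j\text{ for all }j\}.
$$
The real points of a complex variety of dimension $n$ form a finite union of manifolds of dimension at most $n$ (Bochnak et al., 1998, Chapter 2), and so have covering dimension at most $n$. The variety therefore has a component of codimension $k\le2d$. Lemma 1 gives $N\le 2d(m^{2d}+1)$. ∎

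### B.3 Form of the gradient

For $0\le u<v\le\tau$ write $\Omega_{uv}=\{u<T\le v\}$. Define
$$
\bar f_{uv}=\frac{\mathbb E(f\mathbb 1_{\Omega_{uv}}\mid\mathcal F_u)}{P(\Omega_{uv}\mid\mathcal F_u)}\quad\text{on }\{T>u\},
$$
and $\bar f_{uv}=0$ elsewhere. This variable is integrable by A2. We also use the following consequence of A2.

**(U)** Two $\mathcal F_u$-measurable variables that agree almost surely on $\Omega_{uv}$ agree almost surely on $\{T>u\}$.

*An inactive interval.* Suppose that $(u,v)$ is inactive. For bounded $\zeta(X)$, define $\bar\zeta_{uv}$ in the same way as $\bar f_{uv}$. Paths are constant after death, so $\varphi=(\zeta-\bar\zeta_{uv})\mathbb 1_{\Omega_{uv}}$ belongs to $\Phi(u,v)$. Hence
$$
0=\mathbb E(f\varphi)=\mathbb E\{(f-\bar f_{uv})\zeta\mathbb 1_{\Omega_{uv}}\}.
$$
Since $\zeta$ is arbitrary,
$$
f=\bar f_{uv}\quad\text{almost surely on }\Omega_{uv}. \tag{B.3}
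$$
By A2, the variable
$$
\varphi=\mathbb 1(T>v)-\mathbb 1_{\Omega_{uv}}\frac{P(T>v\mid\mathcal F_u)}{P(\Omega_{uv}\mid\mathcal F_u)}
$$
also belongs to $\Phi(u,v)$. It gives
$$
\mathbb E\{(f-\bar f_{uv})\mathbb 1(T>v)\}=0. \tag{B.4}
$$

*The landmarks.* Consider the points of $(0,\tau)$ every neighbourhood of which contains an active interval. By Lemma 2 there are at most $2d(m^{2d}+1)$ of them. Label them $t_1<\dots<t_r$, and put $t_0=0$ and $t_{r+1}=\tau$. Fix consecutive landmarks $s<s'$. We show that (B.3) and (B.4) hold for $(s,s')$.

Let $s<u<v<s'$. By compactness there is a partition $u=c_0<\dots<c_n=v$, with $n\ge2$, such that every $(c_i,c_{i+2})$ is inactive. The variables $\bar f_{c_ic_{i+2}}$ and $\bar f_{c_{i+1}c_{i+3}}$ both equal $f$ on $\Omega_{c_{i+1}c_{i+2}}$. By (U), they agree on $\{T>c_{i+1}\}$. Induction shows that $f$ equals the $\mathcal F_u$-measurable variable $\bar f_{c_0c_2}$ on all of $\Omega_{uv}$. Thus (B.3) holds for $(u,v)$.

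Let $u_n\downarrow s$ and $v_n\uparrow s'$. The variable $\limsup_n\bar f_{u_nv_n}$ is $\mathcal F_s$-measurable by right-continuity. It equals $f$ almost surely on $\{s<T<s'\}$, and hence on $\Omega_{ss'}$ by A1. This proves (B.3) for $(s,s')$.

Next take any inactive $(u,v)$ inside $(s,s')$. By (U), $\bar f_{uv}=\bar f_{ss'}$ on $\{T>u\}$. Since $f=\bar f_{ss'}$ on $\Omega_{vs'}$, equation (B.4) for $(u,v)$ implies (B.4) for $(s,s')$.

*Proof of (i).* Put $k_{-1}=0$, $k_i=\bar f_{t_it_{i+1}}$ for $0\le i\le r$, and $k_{r+1}=f$. Define $f_i=(k_i-k_{i-1})\mathbb 1(T>t_i)$, which is integrable and $\mathcal F_{t_i}$-measurable. By (B.3) and telescoping,
$$
(f-k_{i-1})\mathbb 1(T>t_i)=\sum_{l\ge i}f_l\,\mathbb 1(T>t_l),\qquad 0\le i\le r+1 .
$$
The case $i=0$ is the representation in (4.2). The left side has mean zero, by (B.4) when $i\ge1$ and because $\mathbb Ef=0$ when $i=0$. Taking successive differences gives $\mathbb E\{f_i\mathbb 1(T>t_i)\}=0$ for each $i$.

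*Proof of (ii).* The mixtures $P_x=(1-x)P+xP'$, $0\le x\le1$, belong to $\mathcal P$ and share the same survivor distributions. Apply (4.1) and part (i) at $P_x$. This gives
$$
\frac{d}{dx}\theta(P_x)=\int f_{P_x}\,d(P'-P)=\sum_i\{P'(T>t_i)-P(T>t_i)\}\,\mathbb E_{P_x}(f_i\mid T>t_i)=0 .
$$
Hence $\theta(P)=\theta(P')$.

*Proof of the converse.* Given $P$ and a function of the form (4.2), put $\omega_i=P(T>t_i)$. Consider the estimating functions
$$
\theta-\sum_i\omega_i\vartheta_i,\qquad (f_i-\vartheta_i)\,\mathbb 1(T>t_i,\ C\ge t_i),\quad i=0,\dots,r+1 .
$$
They are functions of $O$. Under $(P',G)$ their root has $\vartheta_i=\mathbb E_{P'}(f_i\mid T>t_i)$, whatever $G$ may be. The root is continuous in total variation, because the $f_i$ are integrable and the densities in $\mathcal P$ are uniformly bounded. The Jacobian is triangular, with nonzero diagonal entries $1$ and $-P'(T>t_i)\bar G(t_i)$. The system is therefore regular and $\theta$ is censoring-free. Differentiating along $(1+x\varphi)P$ shows that its gradient at $P$ is $\sum_if_i\mathbb 1(T>t_i)$. ∎
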